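\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\nt}{\tilde n}
\newcommand{\mt}{\tilde m}
\newcommand{\at}{\tilde a}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Bounds on the Anomalous Density\\ of a Trapped Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the anomalous and noncondensate densities in the exact equilibrium state of a trapped Bose gas with contact repulsion, regularized on a lattice. We use no trial state and no expansion. In the ground state, a small anomalous fraction forces the noncondensate fraction to be no larger, up to a factor that tends to the optimal value 1. We prove a pointwise version and extend it to finite temperature wherever the condensate dominates. In the uniform gas, the anomalous density averaged over a healing length lies between one and two times the quantum depletion, again up to factors tending to 1. All constants are independent of the trap, the coupling, the dimension, the volume and the cutoff.
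\end{abstract}

PACS: 05.30.Jp, 03.75.Hh, 67.85.Bc

\section{Introduction}

In \cite{Ben}, Benarous computed the anomalous density $\mt$ and the noncondensate density $\nt$ of a trapped Bose gas from a Gaussian variational principle. The two were found to be of the same order, which speaks against the Popov approximation \cite{Grif}, where $\nt$ is kept and $\mt$ is dropped. That calculation rests on the Hartree-Fock-Bogoliubov (HFB) ansatz and on a gradient expansion. It gives $|\mt|\simeq\nt/2$ in one dimension and $|\mt|\simeq\nt$ in two. In three dimensions it leaves the matter open, with a preliminary indication that $\mt$ is negligible.

Other comparisons of the two densities, before and since, are also made within Bogoliubov or HFB theory \cite{YY,BB,RN}. On the rigorous side, reduced density matrices have been obtained in the mean-field and Gross-Pitaevskii limits \cite{NN,BLN}, and very recently the depletion of the uniform gas has been obtained in the dilute limit \cite{OAI}. These results are asymptotic. Exact inequalities of the Bogoliubov type \cite{CDZ} bound the momentum distribution from below, whereas the present question calls for an upper bound. We know of no earlier bound on $\nt$ in terms of $\mt$ for the exact state at a given coupling.

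Here we prove such bounds. Let $n_c$ be the condensate density, and let $\nu_*$ and $\eta_*$ be the largest values of $\nt/n_c$ and $|\mt|/n_c$ in the trap. Our main result is that in the ground state, for every trap and every repulsive coupling,
\begin{equation}
\eta_*\le\frac1{100}\quad\Longrightarrow\quad \nu_*\le\frac{\eta_*}{1-8\sqrt{\eta_*}} .
\label{main}
\end{equation}
Nothing is assumed about $\nu_*$. Whenever the anomalous density is small enough to be dropped, the noncondensate density is therefore essentially as small. We also prove a pointwise form of (\ref{main}), a finite temperature form, and a two-sided bound in which the ultraviolet part of $\mt$ plays no role.

Our starting point is a Lee-Yang property of the Bose gas (Lemma 1). It is a bosonic transcription of the theorems of Asano, Suzuki and Fisher for quantum spins \cite{SF}, and its proof uses known tools from the theory of stable polynomials \cite{LS,BoB,BBL}; see \cite{WBGL} for recent developments. The idea that such a property bounds higher cumulants by two-point functions is due to Newman \cite{New}. The sign $\mt\le0$ that we obtain on the way has classical analogues for plane rotators \cite{KPV}, and a related Griffiths inequality for one bosonic site is proved in \cite{FLPP}. What we add is a form of Wick's theorem with a controlled \emph{relative} error, and the comparison of $\nt$ with $\mt$ that follows from it.

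Section 2 derives the exact counterpart of the static HFB equations. Section 3 treats the ground state in an arbitrary trap. Section 4 treats finite temperature, the uniform gas and the dependence on the dimension. Section 5 states what remains open.

\section{The Exact Equations}

We regularize the contact interaction on a finite lattice $\Lambda$:
\begin{equation}
H=\sum_{x,y}h_{xy}a_x^+a_y+\frac12\sum_xU_x\,a_x^{+}a_x^{+}a_xa_x-\sum_x\lambda_x(a_x+a_x^+).
\label{H}
\end{equation}
The matrix $h$ is real and symmetric. Its off-diagonal entries are $\le0$ and connect $\Lambda$, and its diagonal is arbitrary. We take $U_x>0$. The source $\lambda_x\ge0$, not identically zero, breaks the gauge symmetry and may be arbitrarily weak. A $D$-dimensional gas with lattice spacing $\ell$ corresponds to
\[
h=-\frac{\hbar^2}{2m}\Delta_\ell+V_{\rm ext}-\mu,\qquad U=g\,\ell^{-D},\qquad \psi(x)=\ell^{-D/2}a_x .
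\]

The spectrum of $H$ is discrete, and $e^{-\beta H}$ has positive matrix elements in the occupation basis. Hence the ground state $\Psi$ is unique. We write $\av{\cdot}$ for the average at inverse temperature $\beta\le\infty$. All the averages below are real, and $\Phi_x=\av{a_x}>0$. With $\at_x=a_x-\Phi_x$, the densities per site are
\[
n_c(x)=\Phi_x^2,\qquad \nt(x)=\av{\at_x^+\at_x},\qquad \mt(x)=\av{\at_x\at_x}.
\]
We shall use the ratios and the interaction energy
\begin{equation}
\nu_x=\frac{\nt(x)}{n_c(x)},\qquad \eta_x=\frac{|\mt(x)|}{n_c(x)},\qquad w_x=U_xn_c(x),
\end{equation}
and we put $\nu_*=\max_x\nu_x$ and $\eta_*=\max_x\eta_x$.

For $X=(x,\tau)$, let $a(X)=e^{\tau H}a_xe^{-\tau H}$ and $a^+(X)=e^{\tau H}a_x^+e^{-\tau H}$. The time $\tau$ runs over a circle of length $\beta$, or over $\mathbb R$ when $\beta=\infty$. Products inside averages are ordered in time, and operators at equal times stay in the order written. Define
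\begin{equation}
\begin{gathered}
N(X,Y)=\av{\at(X)\at^+(Y)},\\
M(X,Y)=-\av{\at(X)\at(Y)},\qquad \bar M(X,Y)=-\av{\at^+(X)\at^+(Y)} .
\end{gathered}
\end{equation}

A polynomial is called \emph{stable} if it is identically zero, or if it has no zero when all its variables lie in the open upper half-plane $\mathbb H$.

\begin{lemma}
Let each of $B_1,\dots,B_r$ be an operator $a(X)$ or $-a^+(X)$. Then $P(u)=\av{\prod_i(1+u_iB_i)}$ is stable. The same holds with $\at$ in place of $a$.
\end{lemma}

\noindent\emph{Proof.} By Hurwitz's theorem, stability survives limits of bounded degree and the substitution of a real number for a variable. By the Gauss-Lucas theorem it survives differentiation.

It also survives $1-t\partial_u\partial_v$ for $t\ge0$ \cite{LS}. Indeed, let $f$ be stable and $Q=\partial_vf\not\equiv0$. Both $f/Q$ and $-\partial_uQ/Q$ have nonnegative imaginary part. So the holomorphic function $(f-t\partial_uQ)/Q$ vanishes nowhere or everywhere. By iteration, $e^{-\partial_u\partial_v}$ preserves stability.

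Now represent $a_x=\partial_x\equiv\partial/\partial z_x$ and $a_x^+=z_x$, and let $n_x=z_x\partial_x$. On polynomials of degree at most $k$ in each $z_x$, replace $a_x^+$ by the Dyson-Maleev operator $b_x=z_x(1-n_x/k)$. Making this replacement in the hopping and source terms of $H$ gives a finite matrix $H_k$.

Let $f\not\equiv0$ be a stable polynomial of this kind, possibly with further variables, and fix all variables in $\mathbb H$. Then $\partial_xf/(kf)$ is the mean of $k$ numbers $1/(z_x-\rho)$, where $\rho$ lies in the closed lower half-plane or is infinite. Such numbers fill a disk, so the mean has the same form. For some such $\rho$, therefore,
\[
\frac{\partial_xf}{f}=\frac{k}{z_x-\rho},\qquad
\frac{b_xf}{f}=\Big(\frac1{z_x}-\frac1\rho\Big)^{-1},\qquad
\frac{n_xf}{f}=\frac{kz_x}{z_x-\rho}.
\]
The first ratio has imaginary part $\le0$ and the second has imaginary part $\ge0$. Hence $(1+u\partial_x)f$ and $(1-ub_x)f$ are stable, with $u$ as a new variable. The third formula shows that $1+tn_x$ preserves stability for real $t>-1/k$.

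For small $t>0$, it follows that $1+t\partial_x$, $1+tb_x$, $1\pm tn_x$ and $1-tn_x^2=(1-\sqrt t\,n_x)(1+\sqrt t\,n_x)$ preserve stability. So does $1+tb_x\partial_y$: apply $1-t\partial_u\partial_v$ to $(1-ub_x)(1+v\partial_y)f$ and set $u=v=0$. By the Lie product formula, $e^{-\tau H_k}$ preserves stability for all $\tau\ge0$.

Let $\beta<\infty$. Let $A$ be the ordered product of the factors $e^{-\tau H_k}$, $1+u_i\partial_x$ and $1-u_ib_x$ that corresponds to $P$. Apply $A$ to the stable polynomial $\prod_x(1-z_xv_x/k)^k$. Then apply $\prod_xe^{-\partial_{z_x}\partial_{v_x}}$ and set $z=v=0$. The result is the stable polynomial
\[
\sum_\gamma A_{\gamma\gamma}(u)\prod_x\prod_{j<\gamma_x}(1-j/k),
\]
where $A_{\gamma\gamma}$ is the coefficient of $z^\gamma$ in $Az^\gamma$.

Expand each $e^{-\tau H_k}$ in a Dyson series in the off-diagonal part of $H_k$. The terms are nonnegative and increase with $k$ to those of the series for $e^{-\tau H}$. The latter converges, because the off-diagonal part of $H$ grows linearly in the particle number and the diagonal part quadratically. By monotone convergence, each coefficient of our polynomial tends to that of $P(u)\,{\rm Tr}\,e^{-\beta H}$. So $P$ is stable, and the limit $\beta\to\infty$ gives the ground state.

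Finally, for real $c$ we have $1+u(B-c)=(1-uc)(1+u'B)$ with $u'=u/(1-uc)$, and $u'\in\mathbb H$ when $u\in\mathbb H$. This proves the statement for $\at$. \hfill$\Box$

\medskip
This property limits the failure of Wick's theorem.

\begin{lemma}
Let each of $B_1,\dots,B_4$ be a positive multiple of an operator $\at(X)$ or $-\at^+(X)$. Put $c_{ij}=-\av{B_iB_j}$ and $t_{ijk}=\av{B_iB_jB_k}$, and let $\kappa$ be the fourth cumulant. Then
\begin{equation}
c_{ij}\ge0,\qquad |t_{123}|\le2\sqrt{c_{12}c_{13}c_{23}},\qquad -2Z\le\kappa\le3Z,
\label{wick}
\end{equation}
where $Z=d_1d_2+d_1d_3+d_2d_3$, and $d_1,d_2,d_3$ are the square roots of $c_{12}c_{34}$, $c_{13}c_{24}$, $c_{14}c_{23}$. In particular $N,M,\bar M\ge0$ and $\mt\le0$. Moreover, $M$ and $\bar M$ are positive semidefinite kernels.
\end{lemma}

\noindent\emph{Proof.} Fix real $u_3,u_4$. Then $P=p_0+p_1u_1+p_2u_2+p_{12}u_1u_2$ is real and stable, so $\Delta=p_1p_2-p_0p_{12}\ge0$. Otherwise the M\"obius map from $u_1$ to the root $u_2$ would send $\mathbb H$ into $\mathbb H$. (This is the Rayleigh inequality \cite{Br}.) At $u_4=0$ it reads
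\[
c_{12}-t_{123}u_3+c_{13}c_{23}u_3^2\ge0\quad\text{for all real }u_3,
\]
which gives the first two claims.

Relabel the operators so that $d_1$ is the smallest $d_i$. The part of $\Delta$ that is even under $(u_3,u_4)\to(-u_3,-u_4)$ is also nonnegative:
\[
c_{12}+c_{13}c_{23}u_3^2+c_{14}c_{24}u_4^2-(\kappa+2d_1^2)u_3u_4+Eu_3^2u_4^2\ge0,
\]
where $E=t_{134}t_{234}+c_{34}(\kappa+d_1^2+d_2^2+d_3^2)$. Minimize first over $u_3/u_4$ and then over $u_3u_4$. This gives $E\ge0$ and
\[
v:=|\kappa+2d_1^2|-2d_2d_3\le2\sqrt{c_{12}E}.
\]
The bound on the $t_{ijk}$ gives $c_{12}E\le d_1^2(\kappa+d_1^2+d_2^2+d_3^2+4d_2d_3)$.

If $v\le0$, the bounds on $\kappa$ are immediate. If $v>0$, we square and obtain
\begin{align*}
(\kappa+2d_2d_3)^2&\le4d_1^2(d_2+d_3)^2&&\text{when }\kappa+2d_1^2<0,\\
(\kappa-2d_2d_3)^2&\le4d_1^2(d_2^2+d_3^2+6d_2d_3)\le8d_1^2(d_2+d_3)^2&&\text{when }\kappa+2d_1^2>0.
\end{align*}
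In both cases $-2Z\le\kappa\le3Z$.

For the last claim we use a known fact: a stable polynomial with nonnegative coefficients is log-concave on the positive orthant. (Its homogenization is stable by Theorem 4.5 of \cite{BBL}, and homogeneous stable polynomials with nonnegative coefficients are log-concave \cite{BH}.) Take all $B_i$ in Lemma 1 of the form $a(X)$, with $R$ copies of each of finitely many points $X$. The Hessian of $\log P$ at $u=0$ has off-diagonal entries $-M$ and diagonal entries $-\Phi_x^2$. Test it on the vector equal to $f_X/R$ on each copy of $X$, and let $R\to\infty$. We obtain $\sum f_Xf_YM(X,Y)\ge0$. The kernel $\bar M$ is $M$ with the times reversed. \hfill$\Box$

\medskip
We now insert these bounds in the equations of motion. The identity $\av{[a_x,H]}=0$ is the exact Gross-Pitaevskii equation
\begin{equation}
\hat h\,\Phi=\lambda,\qquad \hat h_{xy}=h_{xy}+\delta_{xy}\,U_x\av{a_x^+a_xa_x}/\Phi_x .
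\end{equation}
Since $\Phi>0$ and $\lambda\ge0$, the matrix $\hat h$ is positive semidefinite. The operator $L=\Phi^{-1}\hat h\Phi$ acts as
\begin{equation}
(Lf)(x)=\sum_{y\ne x}|h_{xy}|\frac{\Phi_y}{\Phi_x}\big(f(x)-f(y)\big)+\frac{\lambda_x}{\Phi_x}f(x).
\label{L}
\end{equation}
Thus $Lf\ge0$ at a nonnegative maximum of $f$.

Put $\alpha=\at(X)/\Phi_x$ and $\chi=\av{\alpha^+\alpha^2}$. Then $\av{a_x^+a_xa_x}=\Phi_x^3(1+2\nu_x-\eta_x+\chi)$, and the equation $\partial_\tau a=-[a,H]$ becomes
\[
(\partial_\tau+L)\alpha=-w_x\big[\alpha^++(1-2\nu_x+\eta_x-\chi)\alpha+2\alpha^+\alpha+\alpha^2+\alpha^+\alpha^2\big]+\text{const}.
\]
Let $B_4$ be a positive multiple of $\at(Y)$ or of $-\at^+(Y)$, with $Y=(y,\tau')$. Set $p=-\av{\alpha B_4}\ge0$ and $q=\av{\alpha^+B_4}\ge0$. Apply Lemma 2 with $B_1=-\alpha^+$ and $B_2=B_3=\alpha$. Then
\[
c_{12}=c_{13}=\nu_x,\qquad c_{23}=\eta_x,\qquad c_{24}=c_{34}=p,\qquad c_{14}=q,
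\]
and $\av{\alpha^+\alpha^2B_4}=-\kappa-2\nu_xp-\eta_xq$. For $\tau\ne\tau'$ we obtain
\begin{equation}
(\partial_\tau+L)p=w_xJ,\qquad J=(1-\eta_x)q-(1+\eta_x)p+R,
\label{J}
\end{equation}
where $R=\chi p+2\av{\alpha^+\alpha B_4}+\av{\alpha^2B_4}-\kappa$. By (\ref{wick}),
\begin{equation}
\begin{gathered}
-S-3Z\le R\le S+2Z,\\
S=2\sqrt{\eta_x}\,(1+\nu_x)p+4\sqrt{\nu_xpq},\qquad Z=\nu_xp+2\sqrt{\nu_x\eta_xpq}.
\end{gathered}
\label{R}
\end{equation}
Equations (\ref{J}) and (\ref{R}) hold at every coupling and temperature.

Suppose now that $\nu_x+\eta_x\le\epsilon^2$ at the site $x$, with $\epsilon\le1/8$, and put
\begin{equation}
\delta=4\epsilon,\qquad \Gamma=\frac{1+\delta}{1-\delta}.
\label{delta}
\end{equation}
Using $2\sqrt{pq}\le p+q$, we find
\[
|J-(q-p)|\le(2\sqrt2\,\epsilon+4\epsilon^2+\epsilon^3)(p+q)\le\delta(p+q).
\]
The two choices of $B_4$ then give, for all $Y$,
\begin{equation}
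\begin{aligned}
\big|(\partial_\tau+\hat h+w)N-{\bf1}-w\bar M\big|&\le\delta\,w\,(N+\bar M),\\
\big|(\partial_\tau+\hat h+w)M-wN^T\big|&\le\delta\,w\,(M+N^T).
\end{aligned}
\label{BdG}
\end{equation}
Here the operators act on $X$, and $N^T(X,Y)=N(Y,X)$. The kernel ${\bf1}=\delta_{xy}\delta(\tau-\tau')$ comes from the jump of $N$ at equal times. With $\delta=0$, these would be the Bogoliubov-de Gennes equations. The exact correlation functions satisfy them entry by entry, with a relative error $\delta$ that does not grow with the distance between $X$ and $Y$.

\section{Anomalous Effects in the Ground State}

We first prove (\ref{main}). Since $\nu_*$ is not assumed small, we must work with (\ref{J}) and (\ref{R}). Let $0<\sigma\le1/10$ satisfy $\eta_*\le\sigma^2$. We may suppose $\nu_*>0$.

Let $E_0$ be the ground state energy and $\zeta_x=\at_x\Psi/\Phi_x$. For $t\ge0$ define
\[
F(x,y,t)=\av{\zeta_x,e^{-t(H-E_0)}\zeta_y},\qquad M_0(x,y)=-\frac{\av{\at_x\at_y}}{\Phi_x\Phi_y}.
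\]
Both functions are symmetric in $x$ and $y$. We have $0\le F\le\nu_*$, and $F\to0$ as $t\to\infty$ because $\zeta_x\perp\Psi$. By Lemma 2, $0\le M_0\le\sigma^2$.

The function $F$ is the $p$ of (\ref{J}) for $B_4=-\at^+(y,0)/\Phi_y$ and $\tau=-t$. The corresponding $q$ is at most $\sigma^2$, since $\bar M$ is positive semidefinite. The upper bound in (\ref{R}) gives
\begin{equation}
(-\partial_t+L_x)F\le w_x\big[\sigma^2-F+(6\sigma+4\sigma^2)\nu_*+(2+2\sigma)\nu_*^2\big].
\label{Feq}
\end{equation}
The same inequality holds with $x$ and $y$ exchanged.

For $B_4=\at(Y)/\Phi_y$ we have instead $p\le\sigma^2$. The lower bound in (\ref{R}), together with $2\sqrt{\nu_*q}\le\nu_*+q$, gives
\begin{align*}
J&\ge(1-2\sigma-4\sigma^2)q-(2\sigma+6\sigma^2+2\sigma^3)\nu_*-(1+\sigma)^2\sigma^2\\
&\ge0.76\,q-0.262\,\nu_*-1.21\,\sigma^2 .
\end{align*}
Add the equations for the two arguments of $M$ and let $\tau\downarrow\tau'$. The time derivatives cancel. In one equation $q$ tends to $F(x,y,0)$, and in the other to $F(x,y,0)+\delta_{xy}/\Phi_x^2$. Therefore
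\begin{equation}
(L_x+L_y)M_0\ge(w_x+w_y)\big[0.76\,F(x,y,0)-0.262\,\nu_*-1.21\,\sigma^2\big].
\label{Meq}
\end{equation}

We apply the maximum principle to
\[
W(x,y,t)=\frac{8\sigma^2}{\nu_*}F(x,y,t)-M_0(x,y).
\]
Let $x_0$ be a site with $\nu_{x_0}=\nu_*$. Then $W(x_0,x_0,0)\ge7\sigma^2$. So $W$ attains a positive maximum at some point $(x,y,t)$, and there $F\ge\frac78\nu_*$. Since $0\le e^{-t(H-E_0)}\le1$, polarization gives
\[
F(x,y,t)\le\tfrac14\|\zeta_x+\zeta_y\|^2\le\tfrac12\big(\nu_*+F(x,y,0)\big).
\]
Hence $F(x,y,0)\ge\frac34\nu_*$.

At the maximum, $(-2\partial_t+L_x+L_y)W\ge0$, also when $t=0$. Inserting (\ref{Feq}) and (\ref{Meq}) and dividing by $w_x+w_y$, we get
\[
\frac{8\sigma^2}{\nu_*}\big[\sigma^2-0.235\,\nu_*+2.2\,\nu_*^2\big]\ge0.308\,\nu_*-1.21\,\sigma^2 .
\]
With $r=\nu_*/\sigma^2$ and $\sigma^2\le1/100$, this implies $8\ge0.67\,r+0.132\,r^2$. So $\nu_*<6\sigma^2$.

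To sharpen the constant, note that $F$ itself is maximal at $(x_0,x_0,0)$. The bracket in (\ref{Feq}) is therefore nonnegative there. Using $\nu_*<6\sigma^2$ in its last term, we find
\[
\sigma^2\ge(1-6\sigma-17.2\,\sigma^2)\,\nu_*\ge(1-8\sigma)\,\nu_* .
\]
Letting $\sigma\downarrow\sqrt{\eta_*}$, we have proved the following.

\begin{theorem}
In the ground state of any Hamiltonian (\ref{H}), $\eta_*\le1/100$ implies $\nu_*\le\eta_*/(1-8\sqrt{\eta_*})$. In particular, one always has
\[
\eta_*\ge\min\{1/100,\ \nu_*/5\}.
\]
\end{theorem}

We next compare the two densities at the same point. Suppose that $\nu_x+\eta_x\le\epsilon^2$ at every site, with $\epsilon\le1/8$. The argument does not depend on the temperature, so we keep $\beta$ arbitrary. For $s>0$, let
\[
K_s=\hat h+sw,\qquad G_s=(\partial_\tau+K_s)^{-1}.
\]
The matrix $K_s$ is positive definite. The kernel of $G_s$ is $e^{-\tau K_s}(1-e^{-\beta K_s})^{-1}$ for time differences $0<\tau<\beta$. When $\beta=\infty$, it vanishes for $\tau<0$. By the Feynman-Kac formula, each entry of $G_s$ is nonnegative and log-convex in $s$.

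Applying $G_{1\pm\delta}$ to (\ref{BdG}), we obtain the entrywise inequalities
\begin{gather}
G_{1+\delta}+(1-\delta)G_{1+\delta}w\bar M\ \le\ N\ \le\ G_{1-\delta}+(1+\delta)G_{1-\delta}w\bar M,
\label{Nb}\\
M\ \ge\ (1-\delta)G_{1+\delta}wN^T .
\label{Mb}
\end{gather}
Put $Q_s=(G_sw\bar M)(X,X)/n_c(x)$. The upper bound in (\ref{Nb}), at time difference $0^-$, reads
\begin{equation}
\nt(x)\le\nt_{1-\delta}(x)+(1+\delta)\,n_c(x)\,Q_{1-\delta},\qquad
\nt_s(x):=\big[(e^{\beta K_s}-1)^{-1}\big]_{xx}.
\label{nup}
\end{equation}
Here $\nt_s$ is a thermal density of Hartree-Fock type, which vanishes at $T=0$.

We estimate $Q_s$ in two ways. First, $\bar M(Y,X)\le\Phi_x\Phi_y\sqrt{\eta_x\eta_*}$ by Lemma 2. Also $\int d\tau\,G_s=K_s^{-1}$, and $K_s\Phi\ge sw\Phi$. Therefore
\begin{equation}
Q_s\le\sqrt{\eta_x\eta_*}\,/s .
\label{Q1}
\end{equation}
Second, we insert the lower bound of (\ref{Nb}) in (\ref{Mb}):
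\[
M\ge(1-\delta)^2\,G_{1+\delta}\,w\bar Mw\,G_{1+\delta}^T .
\]
The Cauchy-Schwarz inequality for the positive semidefinite kernel $\bar M$ now gives
\[
(G_{1+\delta}w\bar M)(X,X)^2\le\big(G_{1+\delta}w\bar MwG_{1+\delta}^T\big)(X,X)\;\bar M(X,X)\le\frac{\mt(x)^2}{(1-\delta)^2}.
\]
That is, $Q_{1+\delta}\le\eta_x/(1-\delta)$.

To pass from $1+\delta$ to $1-\delta$, write $1-\delta=(1-2\delta)(1+\delta)+2\delta\cdot\delta$. By (\ref{Q1}) and $\sqrt{\eta_*}\le\delta$, we have $Q_\delta\le\sqrt{\eta_x}$. Log-convexity and H\"older's inequality then yield
\begin{equation}
Q_{1-\delta}\le Q_{1+\delta}^{\,1-2\delta}\,Q_\delta^{\,2\delta}\le\eta_x^{1-\delta}/(1-\delta).
\label{Q2}
\end{equation}

At $T=0$, Theorem 1 supplies the hypothesis. If $\eta_*\le1/256$, then $\nu_*\le2\eta_*$, and we may take $\epsilon=\sqrt{3\eta_*}<1/8$. Combining (\ref{nup}), (\ref{Q1}) and (\ref{Q2}), we reach the pointwise result.

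\begin{theorem}
In the ground state, suppose $\eta_*\le1/256$. Let $\delta=4\sqrt{3\eta_*}$, and let $\Gamma$ be as in (\ref{delta}). Then at every site
\[
\frac{\nt(x)}{n_c(x)}\le\Gamma\,\min\Big\{\sqrt{\eta_x\eta_*},\ \eta_x^{1-\delta}\Big\}.
\]
\end{theorem}

Thus $\nt(x)\le(1+o(1))\,|\mt(x)|$ as $\eta_*\to0$, wherever $\sqrt{\eta_*}\,\log\eta_x\to0$. No local density approximation is involved. The trap may be rough or random, and $x$ may lie at the edge of the cloud.

The leading constant 1 cannot be improved. Take a single site and let $U\to0$ at fixed $h$ and $\lambda\sqrt U$. The classical energy has a unique nondegenerate minimum, so the harmonic approximation becomes exact. It gives $n_c\to\infty$ and
\begin{equation}
\nt\to\frac1{2\sqrt{1-P^2}}-\frac12,\qquad |\mt|\to\frac{P}{2\sqrt{1-P^2}},\qquad P=\lim\frac{w}{w+\lambda/\Phi}.
\label{bog}
\end{equation}
Every $P\in(0,1)$ occurs, and $|\mt|/\nt\to1$ as $P\to1$.

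Theorem 1 also shows that the one-dimensional relation $|\mt|\simeq\nt/2$ of \cite{Ben} cannot hold in the exact ground state of (\ref{H}) when both fractions are small.

\section{Anomalous Effects at Nonzero Temperature}

At $T>0$ the thermal cloud extends beyond the condensate, so $\nu_x$ need not be small everywhere. We therefore choose a region $\Omega\subset\Lambda$ in which $\nu_x+\eta_x\le\epsilon^2$, with $\epsilon\le1/8$. We define $K_s$, $G_s$ and $\nt_s$ from the restriction of $\hat h+sw$ to $\Omega$.

In (\ref{BdG}), the hopping from sites outside $\Omega$ then acts as a nonnegative source. It can be dropped from the lower bounds in (\ref{Nb}) and (\ref{Mb}). The inequality $K_s\Phi\ge sw\Phi$ still holds in $\Omega$. Hence (\ref{Q1}) and (\ref{Q2}) are unchanged, with $\eta_*$ replaced by $\eta_\Omega=\max_\Omega\eta_x$.

For the upper bound we use
\[
N(Y,X)\le\sqrt{(1+\nt(x))(1+\nt(y))}.
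\]
This follows from the Cauchy-Schwarz inequality, because $N((x,\tau),(x,0))$ is convex on $0<\tau<\beta$, with end values $1+\nt(x)$ and $\nt(x)$. The source thus adds to (\ref{nup}) at most
\[
\nt_\partial(x)=\sum_{x'\in\Omega,\ y\notin\Omega}(K_{1-\delta}^{-1})_{xx'}\,|h_{x'y}|\,\sqrt{(1+\nt(x))(1+\nt(y))}.
\]
This term vanishes if $\Omega=\Lambda$. Otherwise it contains the resolvent of an operator with a gap of at least $(1-\delta)\min_\Omega w$, which decays exponentially away from the boundary of $\Omega$. We have obtained the following.

\begin{theorem}
At any temperature, suppose $\nu_x+\eta_x\le\epsilon^2\le1/64$ in a region $\Omega$, and let $\delta$ and $\Gamma$ be as in (\ref{delta}). Then for $x\in\Omega$
\[
\nt_{1+\delta}(x)\le\nt(x)\le\nt_{1-\delta}(x)+\nt_\partial(x)+\Gamma\,n_c(x)\min\Big\{\sqrt{\eta_x\eta_\Omega},\ \eta_x^{1-\delta}\Big\}.
\]
\end{theorem}

Inside the condensate, the anomalous density therefore bounds the excess of $\nt$ over its Hartree-Fock value.

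In two and three dimensions $\mt$ contains a large contribution from high momenta, and one may ask whether the bounds hold merely because of it. The uniform gas shows that they do not. Take a periodic cubic lattice with $V_{\rm ext}=0$ and constant $U$ and $\lambda$, and assume $\nu+\eta\le\epsilon^2\le1/64$. At $T=0$, Theorem 1 shows that $\eta\le1/256$ suffices.

Let $\varepsilon_k$ be the kinetic energy, with $\varepsilon_0=0$, and write $\int_k=|\Lambda|^{-1}\sum_k$. The eigenvalues of $K_s$ are $\varepsilon_k+\lambda/\Phi+sw$. Put $n_k=\av{\at_k^+\at_k}$ and $m_k=-\av{\at_k\at_{-k}}$. By Lemma 2, $m_k\ge0$. We define
\begin{equation}
P_k=\frac{w}{\varepsilon_k+\lambda/\Phi+w},\qquad \mt_\xi=-\int_kP_km_k .
\end{equation}
In position space $P=wK_1^{-1}$ is a nonnegative kernel. When $\lambda/\Phi\ll w$, its total weight is close to 1 and its range is the healing length $\xi=\hbar/\sqrt{2mw}$. So $\mt_\xi$ is the pair amplitude $\av{\at_x\at_y}$ averaged over $|x-y|\lesssim\xi$. This definition involves no subtraction.

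Let $\mathsf n$ and $\mathsf m$ be the matrices $\av{\at_x^+\at_y}$ and $-\av{\at_x\at_y}$. As in the derivation of (\ref{Meq}), we add the equations (\ref{BdG}) for the two arguments of $M$ at equal times. Entrywise, this gives
\[
K_{1+\delta}\,\mathsf m\ge(1-\delta)\,w\,(\tfrac12+\mathsf n),\qquad
K_{1-\delta}\,\mathsf m\le(1+\delta)\,w\,(\tfrac12+\mathsf n).
\]
Multiply by the nonnegative matrix $P^j$, with $j\ge1$, and take a diagonal entry. Since $0<P_k\le1$, we have $P_k^{-1}+\delta\le(1+\delta)P_k^{-1}$ and $P_k^{-1}-\delta\ge(1-\delta)P_k^{-1}$. Hence
\begin{equation}
\Gamma^{-1}\int_kP_k^{\,j}\big(\tfrac12+n_k\big)\le\int_kP_k^{\,j-1}m_k\le\Gamma\int_kP_k^{\,j}\big(\tfrac12+n_k\big).
\label{moments}
\end{equation}

For an upper bound on $|\mt_\xi|$, we use $m_k^2\le n_k(1+n_k)\le2n_k(\frac12+n_k)$. The Cauchy-Schwarz inequality and (\ref{moments}) with $j=2$ give
\[
\mt_\xi^2\le\int_kP_k^2\big(\tfrac12+n_k\big)\ \int_k2n_k\le2\Gamma\,|\mt_\xi|\,\nt .
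\]

For a lower bound we return to (\ref{nup}). Since $\bar M$ is positive semidefinite, its spatial Fourier transform is bounded in modulus by $m_k$ at every time difference. The transform of $G_{1-\delta}$ is positive. Therefore
\[
n_c\,Q_{1-\delta}\le\int_k\frac{w\,m_k}{\varepsilon_k+\lambda/\Phi+(1-\delta)w}\le\frac{|\mt_\xi|}{1-\delta}.
\]
Together with the case $j=1$ of (\ref{moments}), this proves our last result.

\begin{theorem}
In the uniform gas, in any dimension and at any temperature, suppose $\nu+\eta\le\epsilon^2\le1/64$. Then
\begin{equation}
\Gamma^{-1}\big(\nt-\nt_{1-\delta}\big)\le|\mt_\xi|\le2\Gamma\,\nt ,
\label{two}
\end{equation}
where $\nt_{1-\delta}=0$ at $T=0$. The unaveraged anomalous density satisfies
\begin{equation}
\Gamma^{-1}I\le|\mt|\le\Gamma\,(I+\nt),\qquad I=\tfrac12\int_kP_k .
\label{UV}
\end{equation}
\end{theorem}

The constants 1 and 2 in (\ref{two}) are optimal, because (\ref{bog}) gives $P|\mt|/\nt\to1+\sqrt{1-P^2}$. In three dimensions as well, the anomalous correlations at the scale of the healing length are thus of the same order as the quantum depletion.

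Equation (\ref{UV}) gives the dependence on the dimension. Suppose that $\lambda/\Phi\ll w$, that $\ell\ll\xi$, and that the box is much larger than $\xi$. Per unit volume, $I$ then behaves as
\[
\frac1{4\xi}\quad(D=1),\qquad\frac{\log(\xi/\ell)}{4\pi\xi^2}\quad(D=2),\qquad\frac{\rm const}{\xi^2\ell}\quad(D=3).
\]
The finite, logarithmic and linear behaviours found in \cite{Ben} therefore hold for the exact state, as long as the hypothesis of Theorem 4 is met. The growth must eventually stop, since $\av{a_xa_x}\ge0$ and $\mt\le0$ imply $|\mt|\le n_c$.

\section{Conclusions}

We have shown that the comparison between the anomalous and noncondensate densities is a property of the many-body problem itself. In the ground state, $|\mt|$ cannot be much smaller than $\nt$ unless it exceeds one percent of $n_c$ somewhere; this is a statement about the maximal fractions, and it becomes pointwise in Theorem 2. At finite temperature, the same is true of the excess of $\nt$ over its Hartree-Fock value. The numerical constants contain no parameter of the model. The inequalities therefore survive any infinite-volume, zero-source or continuum limit in which the quantities involved converge.

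The results have limits. We do not prove that condensation persists as $\lambda\to0$. Theorems 3 and 4 assume that the condensate dominates, and say nothing about the critical region. Our bounds concern $\mt$ and its average $\mt_\xi$. They do not determine the finite part left after an ultraviolet subtraction, which in HFB theory can change sign with the temperature \cite{RN}.

Finally, the proof of Lemma 1 uses the on-site form of the repulsion and the sign of the hopping. Dipolar interactions, rotating gases and real-time evolution would require a different argument.

\end{document}
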